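\documentclass[11pt]{article}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\U{{\cal U}}
\def\cO{{\cal O}}
\def\cP{{\cal P}}
\def\cL{{\cal L}}
\begin{document}

\begin{center}
{\Large \bf Unparticles of Any Spin and the Shape of Muon Decay}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A conformal hidden sector can be produced in $\mu\to e+\U$. We determine, at lowest order, all such sectors that leave the Michel distribution unchanged. We allow finitely many local couplings with any spin, scaling dimension and number of derivatives, and keep the electron mass. Only four operators can take part: a conserved current, scalars of dimension two and three, and a two-form of dimension three. The rates of the last three must obey one linear relation. If the electron helicity is standard as well, only the current remains. We also obtain closed-form spectra and widths for every spin. For derivative-free couplings we derive an asymptotically optimal bound on the branching ratio, which does not use the Fermi constant and cannot be evaded by cancellations between operators.
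\end{abstract}

Conformal symmetry fixes the two-point function of a primary operator, up to normalisation, in terms of its scaling dimension and its Lorentz representation. This holds however strongly the theory interacts. Four-dimensional examples range from free massless fields to the gauge theories of Banks and Zaks~\cite{BZ}. Georgi~\cite{Georgi} observed that, if such a sector couples weakly to the Standard Model (SM), the inclusive rate for producing its states, the ``unparticles'' $\U$, can be calculated without solving it.

The couplings need not conserve lepton flavour~\cite{CGM,LFV}. Choudhury, Ghosh and Mamta~\cite{CGM} computed $\mu\to e+\U$ for an unpolarised muon and one scalar or one transverse vector operator. They found that the vector width converges only for dimension $d>2$. They bounded the scale of the interaction by requiring $Br\le10^{-3}$, a condition that rests on the Fermi constant and assumes that different terms in the Lagrangian do not cancel. They also proposed the electron spectrum as a way of recognising unparticles. Grinstein, Intriligator and Rothstein~\cite{GIR} then pointed out that Mack's unitarity bounds~\cite{Mack} demand $d\ge3$ for a primary vector, and corrected its decay spectrum. Conformal two-point functions have since become a general tool for dark sectors~\cite{CMM}.

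Meanwhile, TWIST~\cite{TWIST} has measured the Michel shape parameters $\rho$ and $\delta$ to a few parts in $10^4$, in agreement with the SM. It is therefore important to know what can hide behind a standard shape. The degeneracies of four-fermion interactions have long been understood~\cite{FGJ}, and decays into pairs of dark particles have been studied in detail~\cite{pairs}. Closest to our work, Roig~\cite{Roig} examined the leading operators for a pair of free massless particles of spin up to two. He found that only scalar and spin-$\frac12$ pairs with a left-handed vector coupling reproduce all SM distributions. He also argued, without a general proof, that sums of operators and extra derivatives give nothing new.

Here we settle the question for every unitary conformal sector, free or interacting, with any finite set of local couplings to $\bar e$ and $\mu$. The answer is contained in Eqs.~(\ref{four}) and (\ref{tune}). On the way, we extend the spectra and widths of Refs.~\cite{CGM,GIR} to polarised muons and all spins, Eqs.~(\ref{spectrum}) and (\ref{width}), and obtain a limit that needs no assumption about cancellations, Eq.~(\ref{bound}). We work at lowest order in the new couplings and in QED.

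The effective Lagrangian is a finite sum of terms, each the product of a local bilinear in $\bar e$ and $\mu$ and a local operator of the hidden sector. Integrating by parts, we may take these operators to be primary, and we choose a basis in which their two-point functions are diagonal. Different primaries then add incoherently. The neutrinos, taken to be massless, themselves form a conformal theory. We count them as part of the hidden sector, so the SM decay and any nonstandard four-fermion terms are included.

Let $\cO$ have dimension $d$ and Lorentz representation $(j,\bar\jmath)$, and put $\ell=j+\bar\jmath$ and $n=|j-\bar\jmath|$. Both are integers here. Unitarity requires~\cite{Mack}
\begin{equation}
d\ge \ell+2\quad(j\bar\jmath\ne0),\qquad\qquad d\ge\ell+1\quad(j\bar\jmath=0).
\label{unitarity}
\end{equation}
Equality in the second case describes a single free massless particle. This can give only a line at the endpoint, and we set it aside; composites of free fields are retained. We call a $(1,0)$ or $(0,1)$ operator a two-form.

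Denote by $L$ the leptonic matrix element that multiplies $\cO$, by $P$ the missing momentum, and let $t=P^2$. In the rest frame of $P$, $L$ splits into parts $L_s$ of spin $s=n,\dots,\ell$. Mack's form of the two-point function~\cite{Mack} gives, for the squared amplitude summed over hidden states,
\begin{equation}
\int d^4z\;e^{iP\cdot z}\,\langle0|(L\cdot\cO)^\dagger(z)\,(L\cdot\cO)(0)|0\rangle
=A_d\,t^{d-2}\sum_{s=n}^{\ell}\lambda_s\,\|L_s\|^2,
\qquad
\lambda_s=\prod_{i=s}^{\ell-1}\frac{d-3-i}{d-1+i}.
\label{mack}
\end{equation}
The constant $A_d>0$ is a convention and may be taken to be Georgi's. All $\lambda_s$ are positive, except for conserved tensors ($j\bar\jmath\neq0$, $d=\ell+2$), where only $\lambda_\ell=1$ survives.

Let the muon have momentum $p$ and mass $M$, and the electron momentum $k$ and mass $m$. Let $F_+$ ($F_-$) be the quantity (\ref{mack}), summed over operators and electron spins, for a muon spin parallel (antiparallel) to $\vec k$. For a $\mu^-$ at rest with polarisation $\cP$,
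\begin{equation}
\frac{d^2\Gamma}{dE_e\,d\cos\theta}=\frac{|\vec k|}{32\pi^2M}\sum_{\tau=\pm}(1+\tau\cP\cos\theta)\,F_\tau(t),
\qquad t=M^2+m^2-2ME_e .
\label{master}
\end{equation}
Both functions are measurable when $\cP\ne0$.

We begin with explicit couplings. For now we neglect $m$, and write $x=2E_e/M$ and $y=1-x=t/M^2$. A scalar gives the known spectrum $x^2y^{d-2}$~\cite{Georgi,CGM}. Angular momentum conservation multiplies it by $1-\cP\cos\theta$ for a left-handed electron and by $1+\cP\cos\theta$ for a right-handed one. For any $\ell\ge1$ and $n=0,1$ we take, in two-component notation,
\begin{equation}
\cL_{\ell,n}=2c\,\Lambda^{2-\ell-d}\;
\cO^{\alpha_1\dots\alpha_{\ell+n}\,\dot\alpha_1\dots\dot\alpha_{\ell-n}}\;
\mu_{L\,\alpha_1}\,
\big(\partial^{\ell-1}e^\dagger\big)_{\alpha_2\dots\alpha_{\ell+n}\,\dot\alpha_1\dots\dot\alpha_{\ell-n}}+{\rm h.c.},
\label{tower}
\end{equation}
where $\partial=\sigma^\eta\partial_\eta$, and $e=e_L$ for $n=0$ and $e=e_R$ for $n=1$. At $\ell=1$ these are the usual vector and tensor couplings.

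Writing $k_{\alpha\dot\alpha}=\xi_\alpha\bar\xi_{\dot\alpha}$, we see that $L$ is a symmetrised product of the muon spinor and $2\ell-1$ factors of $\xi$ or $\bar\xi$. In the rest frame of $P$ one has $|\xi|^2=Mx/\sqrt y$. For $\tau=-$, the muon spinor is parallel to $\xi$ and has squared norm $M/\sqrt y$. Then $L$ is proportional to $|j,j\rangle|\bar\jmath,-\bar\jmath\rangle$, which contains spin $s$ with probability~\cite{VMK}
\[
C_s=\frac{(2s+1)\,(\ell+n)!\,(\ell-n)!}{(\ell+s+1)!\,(\ell-s)!}.
\]
For $\tau=+$, the muon spinor is orthogonal to $\xi$ and has squared norm $M\sqrt y$, and symmetrisation reduces $\|L\|^2$ by a factor $\ell+n$. The state is now $|j,j-1\rangle|\bar\jmath,-\bar\jmath\rangle$. It follows from the previous one by applying the lowering operator, so its probabilities are $C_s\,s(s+1)/(\ell+n)$.

Both sums over $s$ telescope. With $U_s=\lambda_sC_s$, define
\[
G_s=U_s\,\frac{(d-2-s)(\ell+s+1)}{2s+1},\qquad\mbox{so that}\qquad
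G_{s+1}=U_s\,\frac{(d-1+s)(\ell-s)}{2s+1}
\]
and $G_{\ell+1}=0$. For $n=0,1$,
\begin{align*}
G_s-G_{s+1}&=(d-\ell-2)\,U_s,\\
(s^2-n^2)G_s-\big((s+1)^2-n^2\big)G_{s+1}&=\big[s(s+1)(d-\ell-1)-(\ell+n)(d-1-n)\big]U_s .
\end{align*}
Summing from $n$ to $\ell$, and using continuity at $d=\ell+2$, we get
\[
N\equiv\sum_sU_s=\frac{\Gamma(d-1-n)\,\Gamma(d-1+n)}{\Gamma(d-1-\ell)\,\Gamma(d-1+\ell)},
\qquad
\sum_sU_s\,\frac{s(s+1)}{\ell+n}=N\,\frac{d-1-n}{d-1-\ell}.
\]
Eq.~(\ref{master}) now yields
\begin{equation}
\frac{d^2\Gamma}{dx\,d\cos\theta}=\frac{\Gamma_0N}{2}\,x^{2\ell}\,y^{d-\ell-2}
\Big[(1-\cP\cos\theta)+r\,y\,(1+\cP\cos\theta)\Big],
\label{spectrum}
\end{equation}
where
\[
r=\frac{d-1-n}{(\ell+n)(d-1-\ell)},\qquad
\Gamma_0=\frac{|c|^2A_d}{16\pi^2}\,M\left(\frac M\Lambda\right)^{2d+2\ell-4}.
\]
The integral over $x$ is a sum of two beta functions, and gives
\begin{equation}
\Gamma(\mu\to e+\U)=\Gamma_0\;\frac{\ell+n+1}{\ell+n}\;
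\frac{(2\ell)!\,(d+\ell-1)\,\Gamma(d-1-n)\,\Gamma(d-1+n)}{\Gamma(d+\ell-1)\,\Gamma(d+\ell+1)} .
\label{width}
\end{equation}
The mirror coupling to $\mu_R$ has $\cos\theta\to-\cos\theta$.

The case $\ell=1$ provides checks. For $n=0$ we recover the spectrum of Ref.~\cite{GIR}. At $d=3$, where a primary vector is transverse, the width $\Gamma_0/4$ agrees with Ref.~\cite{CGM}, whose $c_3^2+c_4^2$ is our $|c|^2$. For $n=1$ and $d=3$ we find the shapes $x^2(3-x)$ and $x^2(1+x)$ known for a fermion pair with tensor coupling~\cite{Roig}.

We turn to the limits. Suppose that the lepton bilinears carry no derivatives, so that the primaries are scalars, vectors and two-forms. Their number, dimensions and chiralities are arbitrary. This class contains the SM and all four-fermion interactions. It also contains the scalar coupling of Ref.~\cite{CGM}, which the Dirac equation reduces to a derivative-free one.

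As $m=0$, the two electron chiralities do not interfere. A given primary and chirality, with branching ratio $B$, contributes to the normalised distribution
\begin{equation}
\tfrac12\,B\,g\,x^2y^{b}\Big[(1\mp\cP\cos\theta)+r\,y\,(1\pm\cP\cos\theta)\Big],
\label{single}
\end{equation}
with
\[
\begin{array}{l|ccc}
 & b & r & g\\ \hline
\mbox{scalar} & d-2 & 0 & (d^3-d)/2\\
\mbox{vector} & d-3 & (d-1)/(d-2) & (d^2-1)(d-2)/4\\
\mbox{two-form} & d-3 & 1/2 & (d^2-1)(d-2)/3
\end{array}
\]
The upper signs apply to $\bar eP_R\mu$, $\bar e\gamma_\eta P_L\mu$ and $\bar e\sigma_{\eta\omega}P_L\mu$, and the lower signs to their mirror images. Write the full distribution as
\begin{equation}
\frac1\Gamma\frac{d^2\Gamma}{dx\,d\cos\theta}
=x^2\Big[(1-\cP\cos\theta)\,R_-(y)+2y\,(1+\cP\cos\theta)\,R_+(y)\Big],
\end{equation}
so that $R_\pm=1$ in the SM. The term (\ref{single}) adds $B\kappa_\tau y^{\beta_\tau}$ to $R_\tau$, where
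\[
\big(\kappa_-y^{\beta_-},\,\kappa_+y^{\beta_+}\big)=
\Big(\frac g2\,y^b,\;\frac{gr}4\,y^b\Big)\quad\mbox{(upper)},\qquad
\Big(\frac{gr}2\,y^{b+1},\;\frac g4\,y^{b-1}\Big)\quad\mbox{(lower)}.
\]
Every contribution is thus a convex function of $\ln y$. The slopes due to different operators can cancel, but their curvatures cannot.

To use this, fix any window $0<y_1\le y\le y_2<1$. Define the sag of a function as the greatest distance by which it falls below its chord when plotted against $\ln y$. For $y^\beta$ the maximum occurs at $(y/y_1)^\beta=\zeta$ and equals
\begin{equation}
S(\beta)=y_1^\beta\,(1-\zeta+\zeta\ln\zeta),\qquad
\zeta=\frac{(y_2/y_1)^\beta-1}{\beta\,\ln(y_2/y_1)} .
\end{equation}
This is positive unless $\beta=0$. The distance below the chord is additive and is non-negative for each term, so the sag of $R_\tau$ is at least that of any one term. On the other hand, it cannot exceed $\max R_\tau-\min R_\tau$. If the data show that $R_\tau$ varies by at most $\delta_\tau$ over the window, then each operator obeys
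\begin{equation}
B\;\le\;\min_{\tau=\pm}\;\frac{\delta_\tau}{\kappa_\tau\,S(\beta_\tau)},
\label{bound}
\end{equation}
whatever other operators of this class are present. The Fermi constant does not enter.

The coefficient in Eq.~(\ref{bound}) cannot be improved. Let $\delta_\pm$ be of order $\epsilon\to0$. For each $\tau$ with $\kappa_\tau\beta_\tau\neq0$, add a scalar whose exponent in $R_\tau$ has magnitude $\sqrt\epsilon$ and sign opposite to $\beta_\tau$, and adjust its strength so that $R_\tau(y_1)=R_\tau(y_2)$. Its branching ratio is $O(\epsilon^{1/2})$ and its sag is $O(\epsilon^{3/2})$. The SM supplies the rest of the width. With equal end values, the variation of $R_\tau$ is exactly its sag, so Eq.~(\ref{bound}) is saturated up to a factor $1+O(\epsilon^{1/2})$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{l|ccc|c|cc}
 & \multicolumn{3}{c|}{scalar} & two-form & \multicolumn{2}{c}{vector}\\
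$d$ & 1.1 & 1.5 & 2.5 & 2.5 & 3.5 & 4\\ \hline
upper signs & 1.6 & 1.8 & 2.4 & 1.9 & 3.7 & 1.2\\
lower signs & 0.037 & 0.025 & 0.52 & 0.027 & 0.80 & 0.86
\end{tabular}
\caption{\em The largest $B/\delta_0$ allowed by Eq.~(\ref{bound}), to two significant figures, for $\delta_\pm=\delta_0$ and $0.02\le y\le0.6$, that is, $E_e$ between 21 and 52 MeV.}
\label{tab}
\end{center}
\end{table}

Some values are given in Table~\ref{tab}. A measurement with $\delta_\pm=10^{-4}$ would give limits between $2.5\times10^{-6}$ and $3.7\times10^{-4}$ for these entries. For the scalar coupling of Ref.~\cite{CGM} at $d=1.1$, this would raise the limit on $\Lambda$ by a factor of 2.3 or 13, depending on the chirality. For comparison, shifting $\rho$ by the TWIST error of $2.6\times10^{-4}$ tilts the energy spectrum by about $5\times10^{-4}$ across this window. We have not extracted $\delta_\pm$ from data. That requires the detector response and the subtraction of the known mass and radiative corrections~\cite{AMP}.

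Eq.~(\ref{bound}) is empty for just four couplings: the three with upper signs and $b=0$, and the scalar with lower signs and $d=3$. One might expect many more ways of hiding once higher spins and derivatives are admitted, since convexity is then lost and different couplings of one operator interfere. We now show that there are none. From here on the couplings are arbitrary and $0\le m<M$. We write
\[
M_\pm=M\pm m,\qquad Q_\pm=M_\pm^2-t=2M(E_e\pm m).
\]

We first need the behaviour of $L$ at the endpoint. Label its components by the spin projections $(h_1,h_2)$ of $j$ and $\bar\jmath$ on the decay axis. Angular momentum conservation requires $|h_1+h_2|\le1$. In the muon rest frame the components remain bounded as $t\to0$, since the vertex is a polynomial in the momenta. The boost to the rest frame of $P$ has rapidity $\frac12\ln(M^2/t)+O(1)$ and merely rescales each component. With a suitable orientation of the axis, therefore,
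\begin{equation}
L_{h_1h_2}=O\big(t^{(h_1-h_2)/2}\big)\qquad(t\to0)
\label{boost}
\end{equation}
in the rest frame of $P$. Hence $F_\pm=O(t^{d-2-\ell})$ in general, and $F_\pm=O(t^{d-3})$ if $j\bar\jmath=0$.

Together with Eq.~(\ref{unitarity}), this extends the convergence criterion of Ref.~\cite{CGM} to all couplings. The width is always finite, and the spectrum can diverge at the endpoint only for a scalar with $d<2$ or a two-form with $d<3$.\footnote{Near the unitarity bound these two resemble a line. For a scalar with $d=1.1$ or a two-form with $d=2.1$, Eq.~(\ref{single}) puts nearly 60\% of the events within 53 keV of the endpoint. The TWIST limit of $5.8\times10^{-5}$ on such a line~\cite{line} then suggests $B\lesssim10^{-4}$. This is only an estimate, as it ignores the effect of the tail on the fit.}

Next we need the general form of $L_s$. In the rest frame of $P$, the matrix $P_{\alpha\dot\alpha}/\sqrt t$ is the identity, so $L_s$ is obtained from $L$ by covariant contractions with a fixed number of these matrices. It is therefore an integer power of $\sqrt t$ times a symmetric, traceless, transverse tensor of rank $s$, bilinear in the spinors and polynomial in the momenta.

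Contract this tensor with a polarisation tensor $\varepsilon$ of helicity $h$. A Levi-Civita symbol can be traded for $\gamma_5$ times four Dirac matrices. Mutually contracted Dirac matrices can be eliminated, and the Dirac equation removes $\gamma\cdot k$ and $\gamma\cdot p$. Since $\varepsilon$ is transverse, $p$ may be replaced by $k$ when contracted with it. Since it is symmetric and traceless, at most one of its indices remains on a Dirac matrix. Thus, for $s\ge1$,
\begin{equation}
L_{s,h}=t^{\nu/2}\,\varepsilon^*_{\eta_1\dots\eta_s}k^{\eta_2}\cdots k^{\eta_s}\;
\bar u_e\big[\gamma^{\eta_1}(f_1+f_2\gamma_5)+k^{\eta_1}(f_3+f_4\gamma_5)\big]u_\mu ,
\label{vertex}
\end{equation}
where $\nu$ is an integer and the $f_i$ are polynomials in $t$. For $s=0$ one has just $t^{\nu/2}\,\bar u_e(f_3+f_4\gamma_5)u_\mu$.

Let $\sigma=\pm$ be the sign of the electron helicity. For $\tau=\sigma$ we have $h=0$. With $\varepsilon_0$ the longitudinal polarisation vector, the bilinears are
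\begin{gather*}
\bar u_eu_\mu=\sqrt{Q_+},\qquad \bar u_e\gamma_5u_\mu=-\sigma\sqrt{Q_-},\qquad
\varepsilon_0\cdot k=\sqrt{Q_+Q_-/4t},\\
\bar u_e\,\gamma\!\cdot\!\varepsilon_0\,u_\mu=M_+\sqrt{Q_-/t},\qquad
\bar u_e\,\gamma\!\cdot\!\varepsilon_0\,\gamma_5u_\mu=\sigma M_-\sqrt{Q_+/t}.
\end{gather*}
For $\tau=-\sigma$ we have $|h|=1$, and only $f_1$ and $f_2$ contribute. Their bilinears are $\sqrt{2Q_-}$ and $\sigma\sqrt{2Q_+}$, up to a common phase. Contracting $\varepsilon$ with $s-1$ factors of $k$ gives $(\varepsilon_0\cdot k)^{s-1}$ times a spin-one polarisation vector, with a weight proportional to $\langle s-1,0;1,h|s,h\rangle$. The squared weight for $|h|=1$ is $(s+1)/2s$ times that for $h=0$.

Absorbing positive constants, each spin $s\geq1$ of each primary therefore contributes $H_0^\tau+H_1^{-\tau}$ to $F_\tau$, where
\begin{equation}
\begin{aligned}
H_0^\sigma&=t^{a}\,(Q_+Q_-)^{s-1}\,\big|\sqrt{Q_-}\,v_0+\sigma\sqrt{Q_+}\,w_0\big|^2,\\
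H_1^\sigma&=\frac{s+1}{s}\;t^{a+1}\,(Q_+Q_-)^{s-1}\,\big|\sqrt{Q_-}\,v_1+\sigma\sqrt{Q_+}\,w_1\big|^2 .
\end{aligned}
\label{H}
\end{equation}
Here $a-d$ is an integer, and
\[
v_1=f_1,\quad w_1=f_2,\quad v_0=M_+f_1+\tfrac12Q_+f_3,\quad w_0=M_-f_2-\tfrac12Q_-f_4 .
\]
In particular, we have the usual kinematic constraints on helicity amplitudes~\cite{kin},
\begin{equation}
v_0=M_+v_1\ \ \mbox{at}\ \ t=M_+^2,\qquad\quad w_0=M_-w_1\ \ \mbox{at}\ \ t=M_-^2 .
\label{threshold}
\end{equation}
For $s=0$, $H_1$ vanishes, the factor $(Q_+Q_-)^{s-1}$ is absent and there is no constraint. The SM corresponds to $s=1$, $a=0$, constant $f_1=-f_2$ and $f_3=f_4=0$.

Suppose now that $F_+$ and $F_-$ are a common multiple of their SM forms on some energy interval, however short. The cross terms of Eq.~(\ref{H}) cancel in $F_++F_-$, leaving a finite sum of terms
\begin{equation}
t^{\alpha}\,Q_\pm\,(Q_+Q_-)^{s'}\,|q(t)|^2,\qquad s'=\max(s-1,0),
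\label{terms}
\end{equation}
where $q$ is a polynomial with $q(0)\ne0$. In the SM the sum is quadratic in $t$. By analyticity, the equality extends to all $t>0$, far beyond the range of the decay.

This is the central step. All the terms (\ref{terms}) are positive at small $t$ and all are negative at large $t$, so their leading powers cannot cancel at either end. Each term must therefore satisfy
\[
\alpha\ge0,\qquad \alpha+1+2s'+2\deg q\le2 .
\]
It follows that $s\le1$, that $q$ is constant, and that $0\le\alpha\le1$. If $0<\alpha<1$, the coefficient of $t^\alpha$ in $F_++F_-$ would be a sum of positive numbers, which is impossible for a polynomial. So $\alpha=0$ or $1$, and $a$ and $d$ are integers.

The $v_i$ and $w_i$ are now monomials. For $s=1$, Eq.~(\ref{threshold}) makes $v_0$ and $v_1$ vanish together or not at all, and fixes the ratio of their coefficients; likewise for $w_0$ and $w_1$. The exponents $\alpha$ in $(H_0,H_1)$ are $(0,1)$ for even $a$ and $(1,0)$ for odd $a$. For constants $v$ and $w$, define
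\[
X^\sigma=\big|M_+\sqrt{Q_-}\,v+\sigma M_-\sqrt{Q_+}\,w\big|^2,\qquad
Y^\sigma=t\,\big|\sqrt{Q_-}\,v+\sigma\sqrt{Q_+}\,w\big|^2 .
\]
Only four types of contribution are left:
\begin{equation}
\begin{array}{c|cccc}
\mbox{type} & S_2 & S_3 & V & T\\ \hline
s & 0&0&1&1\\
a & \mbox{even}&\mbox{odd}&\mbox{even}&\mbox{odd}\\
(H_0^\sigma,H_1^\sigma)&(X^\sigma,0)&(Y^\sigma,0)&(X^\sigma,2Y^\sigma)&(Y^\sigma,2X^\sigma)
\end{array}
\label{types}
\end{equation}

These might still be the low-spin parts of a primary with $d\ge4$, so we must exclude that. A conserved tensor with $d\geq4$ has only $s=\ell\ge2$ and cannot contribute. For any other primary all $\lambda_s>0$, so $L_s=0$ for $s\ge2$, and only $n\le1$ need be considered. In Eq.~(\ref{types}), $\sum_\sigma H_0^\sigma$ vanishes no faster than $t$, and the same holds for $\sum_\sigma H_1^\sigma$ when $s=1$. But Eq.~(\ref{mack}) carries the factor $t^{d-2}=O(t^2)$. A spin $s$ must therefore be absent if $L_{s,0}$ is bounded as $t\to0$, and spin one must be absent if $L_{1,\pm1}$ are bounded.

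We now apply Eq.~(\ref{boost}), recalling that an allowed Clebsch--Gordan coefficient with an extremal projection never vanishes. For $j=\bar\jmath\ge\frac12$, the components $(h_1,h_2)=(j,1-j)$ and $(j-1,-j)$ are bounded. They are non-zero multiples of $L_{1,\pm1}$, so spin one is absent. For $n=0$ as well as $n=1$, at most one spin $s$ then remains. The component with $h_1=-h_2=\min(j,\bar\jmath)$ is a non-zero multiple of $L_{s,0}$ and is bounded, so this spin is absent too. Hence $d\le3$.

By Eq.~(\ref{unitarity}), the surviving primaries are scalars with $d=2$ and $d=3$, conserved currents, and two-forms with $d=3$. For these one can take $a=0,\,1,\,0,\,-1$, respectively, so they are of types $S_2$, $S_3$, $V$ and $T$.

The angular distribution fixes their chiralities. In the SM, $F_+$ vanishes at $t=0$, whereas Eq.~(\ref{types}) gives
\[
F_+(0)=M_+^2M_-^2\Big[\sum_{S_2,\,V}|v+w|^2+2\sum_T|v-w|^2\Big].
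\]
So $w=-v$ for types $S_2$ and $V$, and $w=v$ for type $T$. Let $Z_2,Z_3,Z_V,Z_T$ be the sums of $|v|^2$ over the operators of each type, and put
\[
\hat X_\tau=\big(M_+\sqrt{Q_-}-\tau M_-\sqrt{Q_+}\big)^2,\qquad
\hat Y_\tau=t\,\big(\sqrt{Q_-}+\tau\sqrt{Q_+}\big)^2 .
\]
Then
\begin{equation}
F_\tau=(Z_2+Z_V+2Z_T)\,\hat X_\tau+(2Z_V+Z_T)\,\hat Y_\tau+\sum_{S_3}Y^\tau ,
\label{sum}
\end{equation}
which has to be a multiple of the SM expression $\hat X_\tau+2\hat Y_\tau$. The value of $F_-(0)$ shows that the multiple is $Z_2+Z_V+2Z_T$. This leaves $\sum_{S_3}Y^\tau=K\hat Y_\tau$ with $K=2Z_2+3Z_T$. The part even in $\tau$ gives $\sum(|v|^2+|w|^2)=2K$, and the odd part gives $\sum{\rm Re}\,v^*w=K$. Thus $w=v$ for type $S_3$, and $Z_3=K$.

The amplitudes we have found are those of
\begin{equation}
\cL=\bar e\gamma_\eta P_L\mu\,\big(J^\eta+\partial^\eta\cO_2\big)
+\bar eP_L\mu\;\cO_3+\bar e\sigma_{\eta\omega}P_L\mu\;\cO_3^{\eta\omega}+{\rm h.c.},
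\label{four}
\end{equation}
where $J^\eta$ is conserved, subscripts denote dimensions, and the couplings are absorbed into the operators. For the first three terms this follows directly from the bilinears listed above. For the last, the Gordon identity gives $(f_1,f_2,f_3,f_4)\propto(M_+,M_-,-2,2)$, which is type $T$ with $w=v$. A two-form of the opposite duality cannot give this amplitude, since Eq.~(\ref{boost}) would force $H_1^+(0)=0$.

The remaining condition is
\begin{equation}
Z_3=2Z_2+3Z_T,\qquad\mbox{or, for $m=0$,}\qquad
\Gamma_3=\tfrac12\,\Gamma_2+\tfrac13\,\Gamma_T .
\label{tune}
\end{equation}
The second form holds because the partial widths are then in the ratio $\Gamma_2:\Gamma_3:\Gamma_T=4Z_2:Z_3:9Z_T$. Conversely, Eq.~(\ref{sum}) shows that Eqs.~(\ref{four}) and (\ref{tune}) reproduce the SM shape at all energies.

Finally, a measurement of the electron helicity separates $H_0$ from $H_1$. The total $H_0^\sigma$ is $(Z_2+Z_V)\hat X_\sigma+(Z_3+Z_T)\hat Y_\sigma$, while in the SM it is proportional to $\hat X_\sigma$. Agreement requires $Z_3=Z_T=0$, and Eq.~(\ref{tune}) then gives $Z_2=0$. We have arrived at our main result.

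\begin{quote}\em
For a unitary conformal sector with finitely many local couplings, the lowest-order energy and angular distribution in $\mu\to e+{}$invisible has the SM shape on an energy interval if and only if the interaction is equivalent on shell to Eq.~(\ref{four}) and satisfies Eq.~(\ref{tune}). The electron helicity is also that of the SM if and only if the term in $J^\eta$ is the only one present.
\end{quote}

Any conserved current has a two-point function proportional to $P^\eta P^\omega-t\,g^{\eta\omega}$, exactly as the neutrino current does. As Roig noted for a scalar pair~\cite{Roig}, such a degeneracy extends to radiative decays and survives QED corrections. His two solutions are the free-field examples of $J^\eta$. The current of an interacting theory hides equally well, and no other operator or combination does.

If the electron helicity is not measured, as in TWIST, Eq.~(\ref{tune}) allows a further two-parameter family. The case $\Gamma_2=0$ is the Fierz transform of $(\bar eP_L\nu)(\bar\nu P_L\mu)$, a known four-fermion ambiguity~\cite{FGJ}. The solutions with $\Gamma_2\neq0$ lie outside that framework. For example, two scalar operators, such as $\phi^2$ and $\bar\psi\psi$, reproduce the Michel distribution with no spin-one exchange at all, and do so for any electron mass. The family is controlled by the fraction of right-handed electrons, which is $B_3+B_T$ for $m=0$, since Eq.~(\ref{tune}) implies $B_2+B_3+B_T\le3(B_3+B_T)$.

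The restriction to finitely many couplings is necessary. Take spin-two operators in Eq.~(\ref{spectrum}), with $n=0$, $d=4,5,\dots$ and $\Gamma_0N\propto d-3$. Their distributions sum to
\[
x^2\Big[(1-\cP\cos\theta)+\big(\tfrac12+x\big)\,y\,(1+\cP\cos\theta)\Big].
\]
Scalars with $d=3$ and $4$ can supply the missing $x^2y(\frac12+y)(1+\cP\cos\theta)$, giving exactly the Michel shape. This needs couplings that are not suppressed by successive powers of $M/\Lambda$. Truncations of the tower come arbitrarily close to the SM on any window, which is why a quantitative limit such as Eq.~(\ref{bound}) must restrict the class of couplings.

In summary, we have treated $\mu\to e+\U$ for conformal sectors of arbitrary spin content. We found closed forms for the polarised spectra and widths of the couplings (\ref{tower}), and identified the only two kinds of operator that can produce an endpoint singularity. The shape of the decay is changed by every finite set of local couplings except the family (\ref{four}), (\ref{tune}), and the electron helicity reduces that family to a conserved current. As the lepton masses were arbitrary, the same classification holds for $\tau\to\mu$ and $\tau\to e$ decays. For derivative-free couplings, Eq.~(\ref{bound}) turns the flatness of two measurable ratios into a limit on every operator outside Eq.~(\ref{four}). An independent determination of the Fermi constant, as used in Ref.~\cite{CGM}, is then indispensable only for the conserved current.

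\end{document}
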